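\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}

\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\wP}{\widetilde{\cP}}
\newcommand{\bP}{\overline{\cP}}
\newcommand{\dd}{{\rm d}}
\newcommand{\End}{{\cal E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hitchin's Connection in Genus Two\\ by Partial Fractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}\label{intro}
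This paper gives a short proof of the theorem of van Geemen and de Jong
\cite[Theorem 4.5.2]{GJ}, which determines Hitchin's connection
\cite{H1} for $SL(2)$-bundles on curves of genus two.

The setting is the following. Let $\cP\subset\CC^6$ be the set of points
$z$ with distinct coordinates, and let $\bP=\cP/S_6$. The curves
$$
C_z:\quad y^2=f(x)=\prod_{i=1}^6(x-z_i)
$$
form a family over $\bP$. Their moduli spaces of semi-stable rank two
bundles with trivial determinant form a $\PP^3$-bundle $p:\cM\to\bP$,
which carries the determinant line bundle $\cL$. On an \'etale cover
$\wP$ of $\cP$ of degree $16$, the bundle $p_*\cL^{\otimes k}$ becomes
projectively trivial. Its fibre is $S^kV$, with $V$ a half spin
representation of $so(6)$. The theorem says that Hitchin's connection is
then
$$
\dd-\frac{1}{8(k+2)}\sum_{i\neq j}(\hat u_{ij}^2-k)\,
\frac{\dd z_i}{z_i-z_j}.
$$
Here the $u_{ij}$ are the involutions of $V$ given by the fifteen points
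of order two of the Jacobian, and $\hat u_{ij}$ is the derivation of the
symmetric algebra which extends $u_{ij}$.

\subsection{}
The connection comes from a heat operator whose symbol is given by the
Hitchin map $\phi\mapsto\tr\phi^2$ on Higgs fields. The difficulty is to
express this map in the coordinates of $\PP^3$.

Van Geemen and Previato \cite{GP} found the expression, up to
multiplication by functions on $\PP^3$, from the bitangents of the Kummer
surface. We know of three ways in which it has been established. Van
Geemen and de Jong extend the symbol across the non-stable locus by means
of simple bundles, and compare it there with the abelian heat operator.
This reduces their theorem to a differential equation for the Kummer
quartic, which they verify with Pl\"ucker relations. Gaw\c{e}dzki and
Tran-Ngoc-Bich \cite{GT} remove the ambiguity in \cite{GP} by proving that
the Hitchin map is self-dual. Heu and Loray \cite{HL} compute in
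coordinates, using parabolic bundles on $\PP^1$.

\subsection{}
Our starting point is an observation from \cite{GP}. Let $\theta$ be the
second order theta function of a stable bundle. A zero $L$ of $\theta$
defines a Higgs field with $\tr\phi^2=\frac12(\dd_L\theta)^2$, and these
Higgs fields determine the Hitchin map. We include the proofs.

The step we add is a direct computation of $(\dd_L\theta)^2$ (Lemma
\ref{key}). Restrict $\theta$ to a translate of the curve and take the
norm to $\PP^1$. This gives a quartic polynomial $R(x)$, and the formula
for the symbol is the partial fraction expansion of $R(x)/f(x)$.

Once the symbol is known on the stable locus, the operator can be written
down. We need no extension theorem, no abelian heat operator, no equation
for the Kummer surface, no line geometry and no self-duality.

Section \ref{secdef} contains the definitions and the classical facts we
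quote. The symbol is computed in Section \ref{secsym}. The theorem,
including existence, uniqueness, flatness and descent, is proved in
Section \ref{seccon}. No result of \cite{GJ}, \cite{GP}, \cite{GT} or
\cite{HL} is assumed.

\section{Defining Hitchin's connection}\label{secdef}

\subsection{Curves of genus two}

\subsubsection{Notation}
We work over $\CC$, and `locally' refers to the complex or the \'etale
topology. We write $\PP(W)$ for the space of lines in $W$.

Let $C=C_z$, with canonical bundle $K$, hyperelliptic involution $\iota$
and Weierstrass points $w_i=(z_i,0)$. Let $\Theta\cong C$ be the theta
divisor of $X=\Pic^1(C)$, so $\Theta\cdot\Theta=2$. Put
$$
B:=\cO_X(2\Theta),\qquad W:=H^0(X,B),\qquad H:=\Pic^0(C)[2].
$$
Serre duality is normalized by residues. It identifies
$T_L^*X=H^1(\cO_C)^*$ with $H^0(K)$. Up to sign, this identification is the
pull-back of invariant one forms along any of the maps
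$P\mapsto L(P-w_i)$.

\subsubsection{Classical facts}\label{facts}
We use the following.
\begin{itemize}
\item[(A)] The space $W$ has dimension four and no base points, and the
image of $X$ in $\PP(W^*)$ is a quartic surface
\cite[\S4.8, Ch.~10]{BL}. In particular the multiplication map
$S^2W\to H^0(X,B^2)$ is injective.

\item[(B)] The non-zero elements of $H$ are the fifteen classes
$\eta_{ij}=\cO(w_j-w_i)$. Translation by $\eta_{ij}$ preserves $B$ up to
isomorphism. It thus induces a linear map $U_{ij}=U_{ji}$ of $W$, which
the condition $U_{ij}^2=1$ fixes up to sign. Two of these maps anticommute
if their index pairs have exactly one element in common, and commute
otherwise. (This is the formula for the Weil pairing, see
\cite[Ch.~VIII]{DO}, \cite[Ch.~IIIa]{M}.)

\item[(C)] Let $\cM_C$ be the moduli space of semi-stable rank two bundles
with trivial determinant. For such a bundle $E$, let $D_E\subset X$ be the
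divisor of those $L$ with $H^0(E\otimes L)\neq0$, with its determinantal
scheme structure. Then $E\mapsto D_E$ is an isomorphism $\cM_C\to\PP(W)$
\cite{NR}. The determinant bundle corresponds to $\cO(1)$, and tensoring
by $\eta_{ij}$ corresponds to $U_{ij}$.
\end{itemize}
The maps $U_{16},\ldots,U_{46}$ satisfy the relations of the Clifford
algebra of $\CC^4$, which is the algebra of $4\times4$ matrices. Hence the
$U_{ij}$ generate ${\rm End}(W)$.

\subsubsection{Higgs fields}\label{higgs}
The stable bundles form a dense open subset of $\cM_C$. The tangent space
at such a bundle $E$ is $H^1(\End_0E)$. The trace form and Serre duality
identify its dual with the space $H^0(\End_0E\otimes K)$ of Higgs fields.

Let $\theta\in W$ be an equation of $D_E$, and let
$\theta^\perp\subset W^*$ be its annihilator. Each $\xi\in\theta^\perp$
defines the covector which has the value $\xi(\theta')$ on the tangent
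vector $[\theta+\epsilon\theta']$, and all covectors at $E$ arise in this
way. We denote the corresponding Higgs field by $\phi(\theta,\xi)$.

\subsection{Heat operators}

\subsubsection{Families}\label{families}
Let $\cC\to S$ be a smooth family of genus two curves over a smooth base,
and let $k\geq0$. The spaces $W$ form a vector bundle $\cW$ on $S$. By (C)
the family of moduli spaces $p:\cM\to S$ is $\PP(\cW)$. The bundle
$p_*\cL$ is $\cW^*$ twisted by a line bundle, and
$p_*\cL^{\otimes k}=S^k(p_*\cL)$.

The Kodaira--Spencer class $\kappa(v)$ of a tangent vector $v$ to $S$ pairs
with quadratic differentials $q$ on the fibre $C$ as follows. Choose a
point $w\in C$, a lift $v'$ of $v$ along $C-\{w\}$, and a lift $v''$ near
$w$. Then $\langle\kappa(v),q\rangle=\Res_w\,(v'-v'')q$.

For $S=\cP$ and $v=\partial_i:=\partial/\partial z_i$ we take $w=w_i$. Let
$v'$ be the lift which kills $x$, and let $v''$ be the lift which kills the
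local parameter $t=\sqrt{x-z_i}$. Then $(v'-v'')(x)=-1$, so
\begin{equation}\label{KS}
\langle\kappa(\partial_i),q\rangle=-\Res_{w_i}\frac{q}{\dd x}.
\end{equation}

\subsubsection{Definitions}\label{defs}
We follow \cite[2.3.2, 2.6.6]{GJ}. A {\it heat operator} assigns to each
local vector field $v$ on $S$ a differential operator $D(v)$ on
$\cL^{\otimes k}$. The assignment is $\cO_S$-linear. In local coordinates,
$D(v)$ is the sum of $v$ and an operator of order at most two along the
fibres of $p$. We regard the symbol of $D(v)$ as a quadratic function on
the relative cotangent bundle, so that $\partial^2/\partial x^2$ has symbol
$\xi^2$ at $\xi\,\dd x$. The rule $\nabla_v=D(v)$ defines a connection on
$p_*\cL^{\otimes k}$.

A {\it projective heat operator} is a heat operator given locally on $S$,
up to the addition of one forms on $S$. It defines a projective
connection. Conjugation by a unit $g$ on $S$ adds $\dd\log g$ to $D$. So
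the notion does not change if $\cL^{\otimes k}$ is twisted by a line bundle
from $S$. For the same reason $H$ acts on projective heat operators, since
a local section of $H$ lifts to $\cL$ uniquely up to such a unit.

A {\it Hitchin operator} is an $H$-invariant projective heat operator $D$
such that, over the stable locus, $D(v)$ has symbol
\begin{equation}\label{symbol}
\phi\longmapsto\frac{1}{2(k+2)}\langle\kappa(v),\tr\phi^2\rangle .
\end{equation}
The projective connection it defines is {\it Hitchin's connection}.

\subsubsection{A remark on normalizations}
In \cite{GJ} the operator $\partial^2$ is given the symbol
$2\,\partial\otimes\partial$. Thus (\ref{symbol}) is the symbol
$\frac1{k+2}\rho_{Hitchin}$ of \cite[1.2, 2.6.6]{GJ}.

The sign and the constant can also be compared on the Kummer surface. By
Rauch's formula, the heat equation for second order theta functions has
symbol $\frac14\langle\kappa(v),\alpha^2\rangle$, for $\alpha\in H^0(K)$.
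For a Higgs field with eigenvalues $\pm\alpha/2$, the expression
(\ref{symbol}) is $\frac{1}{k+2}$ times this, as in
\cite[2.6.2, 2.6.4]{GJ}. This remark serves only to match conventions.

\begin{lem}\label{unique}
A family has at most one Hitchin operator.
\end{lem}

\begin{proof}
(Cf.\ \cite[2.6.4]{GJ}.) Let $\delta(v)$ be the difference of local
representatives of two Hitchin operators. It acts along the fibres. Its
order is at most one, since the stable locus is dense. On each fibre its
first order symbol is an $H$-invariant vector field on $\PP(W)$, that is, a
traceless endomorphism of $W$ which commutes with all $U_{ij}$. This is
zero by \ref{facts}. So $\delta(v)$ is a function, and it is constant on
the fibres.
\end{proof}

\section{The symbol}\label{secsym}

\subsection{}
In this section the curve $C=C_z$ is fixed. Whenever we consider a point
$L\in X$, we choose a trivialization of $B$ near $L$. Evaluation at $L$ is
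then a linear form $\xi_L\in W^*$. If $\theta(L)=0$, then
$\xi_L\in\theta^\perp$, and we view $\dd_L\theta\in T^*_LX$ as a one form
on $C$.

\subsection{Higgs fields of rank one}
The first lemma is due to van Geemen and Previato \cite[\S\S2--3]{GP}. The
version with the constant is \cite[(1.4)]{GT}.

\begin{lem}\label{rankone}
Let $E$ be stable, let $\theta$ be an equation of $D_E$, and let $L$ be a
smooth point of $D_E$. Then $\phi=\phi(\theta,\xi_L)$ satisfies
$$
\tr\phi^2=\tfrac12(\dd_L\theta)^2 .
$$
\end{lem}

\begin{proof}
For $E'$ near $E$ choose an equation $\theta_{E'}$ of $D_{E'}$, holomorphic
in $E'$ and with $\theta_E=\theta$. By \ref{higgs}, the function
$g(E',L')=\theta_{E'}(L')$ has differential $(\phi,\dd_L\theta)$ at
$(E,L)$.

Near this point the cohomology of the family $E'\otimes L'$ is computed by
a square matrix $T$ of holomorphic functions. By the definition of the
morphism in (C), $g$ is a unit times $\det T$. As $\dd g\neq0$, the matrix
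$T(E,L)$ has corank one. Choose generators
$$
s\in H^0(E\otimes L),\qquad
s'\in H^1(E\otimes L)^*=H^0(E^*\otimes L^{-1}\otimes K)
$$
of its kernel and of the dual of its cokernel. The derivative of $\det T$
in any direction is then a fixed multiple of $\langle s',\dot Ts\rangle$.

The class of $\dot Ts$ in the cokernel is the obstruction to extending $s$
to first order. In the direction $(b,c)\in H^1(\End_0E)\oplus H^1(\cO_C)$,
this obstruction is the cup product $(b+c\cdot{\rm id})\cup s$. After
rescaling $s'$ we therefore have
$$
\dd g(b,c)=\langle b+c\cdot{\rm id},\psi\rangle,\qquad
\psi:=s\otimes s'\in H^0(\End E\otimes K).
$$
So $\phi$ is the traceless part of $\psi$, and $\dd_L\theta=\tr\psi$. Since
$\psi$ has rank one, $\tr\psi^2=(\tr\psi)^2$. Hence
$\tr\phi^2=\tr\psi^2-\frac12(\tr\psi)^2=\frac12(\dd_L\theta)^2$.
\end{proof}

\subsection{The norm of a theta function}
The next lemma is the main step. Interpolation at the branch points is a
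classical tool for hyperelliptic theta functions, and the relation
(\ref{squares}) below is a relative of Frobenius' theta formula. Compare
Mumford's treatment of that formula and of Neumann's system in
\cite[Ch.~IIIa]{M}.

\begin{lem}\label{key}
Let $\theta\in W$ vanish at $L\in X$. Fix $i$, and write
$\dd_L\theta=(a+O(t))\,\dd t$ near $w_i$, where $t^2=x-z_i$. Then
$$
a^2=\sum_{j\neq i}\frac{(U_{ij}\theta)(L)^2}{z_i-z_j}.
$$
\end{lem}

\begin{proof}
At first we let $\theta\in W$ and $L\in X$ be arbitrary. Consider
$$
m:X\times C\longrightarrow X,\qquad (L,P)\longmapsto L(P-w_i).
$$
Let $N$ be the norm of $m^*B$ along the double cover
$X\times C\to X\times\PP^1$. Its fibre at $(L,x(P))$ is
$B_{m(L,P)}\otimes B_{m(L,\iota P)}$. It restricts to $B^2$ on
$X\times\{z_i\}$, and it has degree $2\Theta\cdot\Theta=4$ on
$\{L\}\times\PP^1$. Since $\Pic(X\times\PP^1)=\Pic(X)\times\ZZ$, we get
$N\cong B^2\boxtimes\cO(4)$. Thus the norm of $m^*\theta$ is a polynomial
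$R_\theta(x)$ of degree at most four, with coefficients in $H^0(X,B^2)$. We
scale the isomorphism so that $R_\theta(z_i)=\theta^2$ for all $\theta$.

The map $m(\,\cdot\,,w_j)$ is translation by $\eta_{ij}$. So
$R_\theta(z_j)$ is the translate of $\theta^2$, read through an isomorphism
of the translate of $B^2$ with $B^2$. Such an isomorphism is unique up to a
constant. Hence $R_\theta(z_j)$ is a constant multiple of
$(U_{ij}\theta)^2$, and we have the partial fraction expansion
\begin{equation}\label{pf}
f'(z_i)\,\frac{R_\theta(x)}{f(x)}=
\frac{\theta^2}{x-z_i}+\sum_{j\neq i}c_j\,\frac{(U_{ij}\theta)^2}{x-z_j},
\end{equation}
with constants $c_j\in\CC$ which do not depend on $\theta$.

We claim that all $c_j$ are $-1$. The left hand side of (\ref{pf}) is
$O(x^{-2})$ at infinity, so
\begin{equation}\label{squares}
\theta^2+\sum_{j\neq i}c_j\,(U_{ij}\theta)^2=0 .
\end{equation}
By (A) this holds in $S^2W$. Fix $l\neq i$, and let $W=W_+\oplus W_-$ be
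the eigenspace decomposition of $U_{il}$. By (B) the maps $U_{ij}$ with
$j\neq i,l$ interchange $W_+$ and $W_-$, so both are non-zero. Take
$0\neq\theta\in W_+$ and project (\ref{squares}) to $S^2W_+$. The result is
$(1+c_l)\theta^2=0$, which proves the claim.

Now assume $\theta(L)=0$. Near $w_i$ we have
$\theta(m(L,P))=at+O(t^2)$, and $\iota$ sends $t$ to $-t$. With our scaling
of $R_\theta$ this gives
$$
R_\theta(x)(L)=-a^2(x-z_i)+O\big((x-z_i)^2\big).
$$
Evaluate (\ref{pf}) at $L$ and let $x\to z_i$. The left hand side tends to
$-a^2$, and the right hand side tends to
$-\sum_{j\neq i}(U_{ij}\theta)(L)^2/(z_i-z_j)$.
\end{proof}

\subsection{The Hitchin map}
As observed in \cite[\S4]{GP}, a quadratic form on $\theta^\perp$ is
determined by its values on the $\xi_L$. So the two lemmas give the
complete answer.

\begin{prop}\label{hitmap}
Let $E$ be stable, let $\theta$ be an equation of $D_E$, and let
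$\xi\in\theta^\perp$. Then $\phi=\phi(\theta,\xi)$ satisfies
$$
\Res_{w_i}\frac{\tr\phi^2}{\dd x}=
\frac14\sum_{j\neq i}\frac{\xi(U_{ij}\theta)^2}{z_i-z_j}
\qquad(1\leq i\leq6).
$$
\end{prop}

\begin{proof}
By continuity and Bertini's theorem we may assume that $D_E$ is smooth. The
difference of the two sides is a quadratic form on $\theta^\perp$. Extend
it to a quadratic form $\Delta\in S^2W$ on $W^*$.

Let $\xi=\xi_L$ with $L\in D_E$. By Lemma \ref{rankone} the left hand side
is
$$
\Res_{t=0}\frac{\frac12(a+O(t))^2\,\dd t^2}{2t\,\dd t}=\frac{a^2}{4},
$$
so $\Delta(\xi_L)=0$ by Lemma \ref{key}. Thus the image of $\Delta$ in
$H^0(X,B^2)$ vanishes on the reduced divisor $D_E$. It is therefore
$\theta\theta'$ for some $\theta'\in W$. By (A) we have
$\Delta=\theta\theta'$ in $S^2W$, so $\Delta$ vanishes on $\theta^\perp$.
\end{proof}

\section{The Spin representation and the connection}\label{seccon}

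\subsection{}
It remains to choose coordinates in which the $U_{ij}$ do not depend on
$z$, and to write down the operator. The relation between the $U_{ij}$ and
the Clifford algebra is the one found in \cite[4.4]{GJ}.

\subsection{Frames}

\subsubsection{The half spin representation}\label{spin}
Consider the Clifford algebra on anticommuting generators
$e_1,\ldots,e_6$ with $e_i^2=1$, and let $Cl^+$ be its even part
\cite[\S20.1]{FH}. The algebra $Cl^+$ is generated by the five elements
$e_je_6$. The only relations are that these anticommute and have square
$-1$. It is a product of two algebras of $4\times4$ matrices. Its two simple
modules are distinguished by the scalar $\pm\sqrt{-1}$ by which
$e_1\cdots e_6$ acts. They are the half spin representations of $so(6)$,
in which $F_{ij}=2(E_{ij}-E_{ji})$ acts as $e_ie_j$.

Fix one of them and call it $V$. For $i<j$ we define an involution of $V$
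by
$$
u_{ij}=u_{ji}:=\sqrt{-1}\,e_ie_j .
$$
Let $H_0\subset PGL(V)$ consist of the identity and the classes of the
$u_{ij}$. Let $A\subset PGL(V)$ be the normalizer of $H_0$. It acts
projectively on $S_k:=S^kV$.

A {\it frame} at $z\in\cP$ is an isomorphism $\beta:V\to W_z^*$, taken up
to a scalar, such that $\beta u_{ij}\beta^{-1}=\pm\,{}^tU_{ij}$ for all
$i\neq j$. Let $\wP$ be the set of pairs $(z,\beta)$.

\begin{lem}\label{frames}
The map $\wP\to\cP$ is an \'etale cover of degree $16$, and $\wP\to\bP$ is
a Galois cover with group $A$. On $\wP$ the frames define an isomorphism
$V\otimes\cN_1\cong p_*\cL$, for a line bundle $\cN_1$.
\end{lem}

\begin{proof}
The choices of signs for $U_{16},\ldots,U_{56}$ form an \'etale cover of
$\cP$ of degree $32$. By (B), each choice makes $W_z^*$ a $Cl^+$-module, in
which $\sqrt{-1}\,e_je_6$ acts as ${}^tU_{j6}$. This module has dimension
four, so it is simple. Changing one sign changes the sign of
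$e_1\cdots e_6$. Hence the choices for which the module is isomorphic to
$V$ form a subcover of degree $16$.

For such a choice, Schur's lemma gives an isomorphism $\beta$ of modules,
unique up to a scalar. It is a frame, because for $i,j\leq 5$ the maps
$u_{ij}$ and $U_{ij}$ are involutions proportional to $u_{i6}u_{j6}$ and
$U_{i6}U_{j6}$. Every frame comes from exactly one choice of signs, so the
subcover is $\wP$. On it, $\cN_1:={\cal H}om_{Cl^+}(V\otimes\cO,p_*\cL)$ is
a line bundle, and evaluation is the required isomorphism.

A frame identifies $H_0$ with $H$. Conversely, let $\beta:V\to W_z^*$ be any
isomorphism which carries $H_0$ onto $H$. Among the fifteen $u_{ij}$, the
only sets of five pairwise anticommuting elements are the six sets
$\{u_{ij}:j\neq i\}$. The same holds for the $U_{ij}$. So $\beta$ matches
these sets, and it is a frame for exactly one ordering of the roots of $f$.
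A fibre of $\wP\to\bP$ is therefore the set of all such $\beta$, up to
scalars. The group $A$ acts simply transitively on it by
$\gamma\cdot\beta=\beta\gamma^{-1}$.
\end{proof}

\subsubsection{The Heisenberg group}
The $u_{ij}$ and the scalar $\sqrt{-1}$ generate a finite Heisenberg group
$G$, and $V$ is its Schr\"odinger representation. By the uniqueness of that
representation, $A$ is the group $A(G)$ of automorphisms of $G$ which fix
the center. For the same reason, a point of $\wP$ is a curve of the family
over $\bP$ together with a theta structure of level two. These structures
are classified by Igusa's group $\Gamma_2(2,4)$, see \cite[Ch.~V]{I}. So
$\wP$ is the cover used in \cite[4.5.1]{GJ}.

\subsection{The connection}

\subsubsection{The operators}\label{ops}
For $u\in{\rm End}(V)$, let $\hat u$ be the derivation of $\bigoplus S_k$
which extends $u$. It is a linear vector field on $V^*$, and
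$u\mapsto\hat u$ preserves brackets. It acts on local homogeneous functions
of degree $k$, hence on the sheaf $\cO(k)$ on $\PP(V^*)$. Put
$$
Q_{ij}:=\hat u_{ij}^2-k,\qquad
\omega_k:=\frac1{8(k+2)}\sum_{i\neq j}\frac{Q_{ij}\,\dd z_i}{z_i-z_j},
$$
where the sum is over ordered pairs.

In linear coordinates the first order part of $\hat u_{ij}^2$ is the Euler
field, since $u_{ij}^2=1$. So $Q_{ij}$ is the second order part of
$\hat u_{ij}^2$. The operator $\sigma\tilde\rho_s(\Omega_{ij})$ of
\cite{GJ} is twice the second order part of
$(\widehat{e_ie_j})^2=-\hat u_{ij}^2$. It thus equals $-2Q_{ij}$, and
$$
\omega_k=\frac{-1}{16(k+2)}\sum_{i\neq j}
\frac{\sigma\tilde\rho_s(\Omega_{ij})\,\dd z_i}{z_i-z_j}
$$
is the one form of \cite[Theorem 4.5.2]{GJ}.

\begin{thm}[van Geemen and de Jong]\label{main}
Let $k\geq0$. Every smooth family of genus two curves over a smooth base
has a unique Hitchin operator, and this operator is projectively flat. For
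the family of \ref{intro} the following hold.
\begin{enumerate}
\item The pull-back of $p_*\cL^{\otimes k}$ to $\wP$ is isomorphic to
$S_k\otimes\cN$ for a line bundle $\cN$.
\item Under this isomorphism, Hitchin's connection is the projective
connection defined by the flat connection $\dd-\omega_k$ on
$S_k\otimes\cO_{\wP}$.
\item This projective connection descends to $(\wP\times\PP(S_k))/A$. The
quotient is the bundle $\PP(p_*\cL^{\otimes k})$ over $\bP$, and the
descended connection is Hitchin's connection of the family over $\bP$.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{unique}. Part (1) follows from Lemma \ref{frames},
with $\cN=\cN_1^{\otimes k}$.

\medskip\noindent
{\it The formula.} Over $\wP$ we have $\cM=\wP\times\PP(V^*)$, and by
\ref{defs} we may replace $\cL^{\otimes k}$ by $\cO(k)$. Define a heat
operator by $D(v)=v-\omega_k(v)$, that is,
$$
D(\partial_i)=\partial_i-\frac{1}{8(k+2)}\,Q_i,\qquad
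Q_i:=\sum_{j\neq i}\frac{Q_{ij}}{z_i-z_j}.
$$
Conjugation by an element of $H_0$ changes each $\hat u_{ij}$ at most by a
sign. So $D$ is $H$-invariant.

The frame identifies $V^*$ with $W_z$, and $\hat u_{ij}$ with the vector
field $\theta\mapsto\pm U_{ij}\theta$. Hence $Q_{ij}$ has symbol
$\xi(U_{ij}\theta)^2$ at the covector defined by $(\theta,\xi)$. By
Proposition \ref{hitmap} and (\ref{KS}), the symbol of $D(\partial_i)$ over
the stable locus is
$$
-\frac{1}{2(k+2)}\Res_{w_i}\frac{\tr\phi^2}{\dd x}
=\frac{1}{2(k+2)}\langle\kappa(\partial_i),\tr\phi^2\rangle .
$$
Thus $D$ is a Hitchin operator, and its connection is $\dd-\omega_k$.

\medskip\noindent
{\it Flatness.} This is the usual argument for equations of
Knizhnik--Zamolodchikov type. The use of the Casimir element is as in
\cite[\S6]{H2}. Write $z_{ij}=z_i-z_j$ and let $i\neq j$. We have
$\partial_iQ_j=Q_{ij}/z_{ij}^2=\partial_jQ_i$, so it suffices to show that
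$[Q_i,Q_j]=0$.

Operators $Q_{ij}$ with disjoint index pairs commute. For distinct $i,j,l$
the elements $F_{ij},F_{jl},F_{li}$ span a copy of $so(3)$. Up to a factor
and an additive constant, its Casimir element acts as
$Q_{ij}+Q_{jl}+Q_{li}$. So this sum commutes with each of its terms, which
means that
$$
[Q_{ij},Q_{jl}]=[Q_{jl},Q_{li}]=[Q_{li},Q_{ij}].
$$
Since $z_{ij}+z_{jl}+z_{li}=0$, we get
$$
[Q_i,Q_j]=\sum_{l\neq i,j}[Q_{ij},Q_{jl}]
\left(\frac1{z_{ij}z_{jl}}+\frac1{z_{jl}z_{li}}+\frac1{z_{li}z_{ij}}\right)=0.
$$
Hence $[D(\partial_i),D(\partial_j)]=0$. This completes the proof of (2).

\medskip\noindent
{\it Arbitrary families.} Any family $\cC\to S$ is, locally on $S$, the
pull-back of our family along a map $h$ to $\wP$. The heat operator
$v\mapsto v-(h^*\omega_k)(v)$ is flat and $H$-invariant. It has the symbol
(\ref{symbol}), because the Kodaira--Spencer map is compatible with
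pull-back. By Lemma \ref{unique} these local operators glue to a
projectively flat Hitchin operator over $S$.

\medskip\noindent
{\it Descent.} In particular, the family over $\bP$ has a Hitchin operator.
Consider the map
$$
\wP\times\PP(S_k)\longrightarrow\PP(p_*\cL^{\otimes k}),\qquad
\big((z,\beta),s\big)\longmapsto (S^k\beta)(s).
$$
It is invariant under the action
$(\beta,s)\mapsto(\beta\gamma^{-1},\gamma s)$ of $\gamma\in A$. By Lemma
\ref{frames} it identifies the quotient by $A$ with
$\PP(p_*\cL^{\otimes k})$. The pull-back to $\wP$ of the Hitchin operator
over $\bP$ is a Hitchin operator, so it equals $D$ by Lemma \ref{unique}.
Thus the projective connection $\dd-\omega_k$ is the pull-back of Hitchin's
connection under the quotient map. This proves (3).
\end{proof}

\end{document}
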